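# Ordering the Mott lobes: rigorous results for lattice bosons that tunnel through atomic quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the assisted Bose–Hubbard model, in which lattice bosons move by way of two-level atomic quantum dots, without a mean-field approximation. In every dimension and at small assisted coupling, we prove that the infinitely many Mott plateaus are strictly ordered. For detuning $\delta\ge0$ they widen with the filling if $\delta$ is below the on-site repulsion $U$, and narrow otherwise. This includes $\delta=U$, where mean-field theory predicts identical lobes. In three or more dimensions we prove that the bosons condense and the dots acquire long-range order at large coupling. There we determine both order parameters, and the height of every lobe, up to factors independent of the filling and the detuning.

## I. Introduction

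The Bose–Hubbard model has a Mott lobe for each integer filling $n$ [1], and its transition to a superfluid has been observed in optical lattices [2]. Bose enhancement of the tunneling makes the lobes shrink as $n$ grows. Non-standard versions of the model can change this pattern [3].

Wozniak, Dobler and Posazhennikova [4] introduced the assisted Bose–Hubbard model (ABHM). Its bosons are coupled with amplitude $T$ to atomic quantum dots [5] of detuning $\delta$. In mean-field theory they found that the lobes keep a finite size as $n\to\infty$. The first lobe is the smallest for $0\le\delta<U$, and all lobes are equal at $\delta=U$. They expected exact calculations to confirm this picture, and left the correlations between dots open.

Rigorous results exist for related systems. Convergent expansions establish Mott phases at fixed filling [6]. Reflection positivity gives condensation for half-filled hard-core bosons [7], but uses a particle–hole symmetry that the ABHM lacks. The Gutzwiller functional of the standard model has recently been derived at large coordination number and analyzed in detail [8]. Condensation in the dilute hard-sphere gas was proved in Ref. [9]. We know of no published result that compares different lobes of the ABHM beyond mean field, or that proves its ordered phase.

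In this work we obtain three results for the full Hamiltonian.

1. In every dimension, for $\delta\ge0$ and small $T$, the whole lobe hierarchy is reversed exactly when $\delta<U$. At $\delta=U$ the plateaus strictly narrow with $n$, contrary to mean-field theory.
2. For $d\ge3$, both bosons and dots have long-range order beyond a threshold in $T$.
3. For $d\ge3$, the height of the $n$th lobe is within a constant factor of $U\sqrt{(1+|n+\delta/U|)/n}$, for all $n\ge1$ and all real $\delta$.

The first result starts from the expansion of Kirkwood and Thomas, as developed for excitations by Datta, Kennedy and Yarotsky [10]. Neighboring plateaus differ only by $O(n^{-2})$, so uniform convergence is not enough. We also use the fact that each coefficient is a rational function of $n$.

For long-range order we follow the strategy of Ref. [9], which averages local changes of world lines over random routes that avoid bad regions. That strategy builds on Refs. [11,12]. Our local move is specific to the ABHM: it fixes the history of a dot and changes the sites with which the dot exchanges atoms.

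## II. The model

Each cell of $\Lambda=(\mathbb Z/L\mathbb Z)^d$ holds one site $x$ and one dot $b$. Fix a finite set $S\subset\mathbb Z^d$ containing $0$ and the unit vectors $\mathbf e_1,\dots,\mathbf e_d$, and put $z=|S|$. A site and a dot form a *bond*, written $x\sim b$, if $x-b\in S$.

The chain of Ref. [4] has $S=\{0,1\}$. The checkerboard of sites and dots, with $z=2d$, has $S=\{0,\mathbf e_1,\mathbf e_i,\mathbf e_1-\mathbf e_i:2\le i\le d\}$ in a suitable basis. Throughout, $L$ exceeds a constant that depends only on $S$.

In units $U=1$, with $m_x=a_x^\dagger a_x$ and $\Delta=\mu+\delta$,

$$
\begin{aligned}
H&=\sum_x\Big[\tfrac12m_x(m_x-1)-\mu m_x\Big]-\Delta\sum_b\sigma_b^+\sigma_b^--\sum_{x\sim b}V_{xb}-J\sum_{|x-y|=1}a_x^\dagger a_y,\\
V_{xb}&=T(a_x^\dagger\sigma_b^-+a_x\sigma_b^+).
\end{aligned}\tag{1}
$$

We take $T>0$, since rotating the pseudospins reverses its sign. The direct hopping $J\ge0$ is zero except in Sec. II A and Theorem 3(a). We write $R_x$ for the shift $m_x\mapsto m_x+1$, and $c,C$ for positive constants that may change from line to line.

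The total particle number $N$ is conserved. By the Perron–Frobenius theorem each sector has a unique lowest state, which is positive in the occupation basis. Let $E(N)$ be its energy at $\mu=0$. A *ground state* minimizes $H$ over all sectors. The order parameters of a ground state $\Psi$ are given by

$$
\varphi^2=L^{-2d}\Big\|\sum_xa_x\Psi\Big\|^2,\qquad s_\perp^2=L^{-2d}\Big\|\sum_b\sigma_b^-\Psi\Big\|^2 .
$$

We call $(\mu,T)$ a *Mott point* if, for some $\gamma>0$ and all large $L$, the ground-state particle number is constant on $[\mu-\gamma,\mu+\gamma]$. At such a point, for $A=\sum_xa_x$ or $A=\sum_b\sigma_b^-$,

$$
\gamma\|A\Psi\|^2\le\langle[A,[H,A^\dagger]]\rangle=O(L^d).\tag{2}
$$

Indeed, the double commutator is a sum of local terms at most quadratic in the boson operators, and the repulsion keeps the density bounded. Both order parameters therefore vanish at a Mott point as $L\to\infty$.

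### A. Plateaus and the mean-field boundary

We first show that $E(N)$ is convex, using stable polynomials as has been done for exclusion processes [13]. A real polynomial is *stable* if it has no zero with all variables in the open upper half-plane. Represent $a_x^\dagger$ and $a_x$ by $y_x$ and $\partial/\partial y_x$, and an occupied dot by a factor $y_b$.

The following operations preserve stability or give zero:

- substituting $y_v+ty_w$ for $y_v$, with $t\ge0$;
- multiplying $y_v^m$ by $p^mq^{m^2}$, with $p>0$ and $0<q\le1$;
- deleting all terms of degree at least two in $y_v$.

The last two are nonnegative Pólya–Schur multiplier sequences, and such sequences preserve stability when applied in one variable [13].

Split each hopping term into its two directions. Every Trotter factor of $e^{-\beta H}$ is then composed of these operations. By Hurwitz's theorem, $e^{-\beta H}(1+\sum_xy_x)^M$ is stable. Setting all variables equal gives a real-rooted polynomial, whose coefficients are log-concave. The $N$th coefficient has exponential rate $-(E(N)-\mu N)$ as $\beta\to\infty$. Since $M$ is arbitrary, $E(N)$ is convex. The plateau on which $N$ is a ground-state particle number is therefore exactly

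$$
E(N)-E(N-1)\le\mu\le E(N+1)-E(N).\tag{3}
$$

Next we give a mean-field bound, in the spirit of the random-walk bounds for classical spins [14]. Let $n\ge1$, $n-1<\mu<n$ and $\Delta\ne0$. Let $\Omega$ be the ground state at $T=J=0$, and measure energies from it.

In the Dyson expansion of $e^{-\beta H}$, each vertex $v$ (site or dot) has a history $\mathcal H$ of raising and lowering steps. Its weight $A_v(\mathcal H)\ge0$ is the product of its matrix elements and its Boltzmann factor. Let $g_v(s-t)$ be the weight of a single raising at time $t$ and a single lowering at time $s$. Then $\int g_b=1/|\Delta|$ and

$$
\int g_x=\chi:=\frac{n+1}{n-\mu}+\frac{n}{\mu-n+1}.
$$

Consider a history that starts and ends in $\Omega$ and has a raising step at $t$. We claim that

$$
A_v(\mathcal H)\le\sum_{s\ \mathrm{lowering}}g_v(s-t)\,A_v(\mathcal H\setminus\{t,s\}).\tag{4}
$$

For a dot, deleting the excursion that contains $t$ already gives a term equal to the left side.

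For a site, consider the excursion of $m-n$ away from zero that contains $t$. An outward step reaching $|m-n|=l$, together with its return, contributes $n+l$ above zero and $n-l+1$ below zero. Write this as $g_0\,l\,\omega_l$, with $g_0=n+1$ or $n$ respectively. Then $\omega_1=1$ and $\omega_l$ decreases with $l$.

The product of the factors $l$ counts the matchings of outward steps with later inward steps. Sort these matchings by the partner $s$ of $t$. Deleting $t$ and $s$ lowers $|m-n|$ by one between them. This cannot decrease the product of the $\omega_l$. By convexity it lowers the energy there by at least the one-particle or one-hole energy. This proves Eq. (4).

Put $Z_0=\langle\Omega,e^{-\beta H}\Omega\rangle$. Let $Z(v,t)$ be the same amplitude with $a_0$ inserted at a fixed time and a raising operator inserted at $(v,t)$. In Eq. (4), the step $s$ is either the inserted $a_0$ or half of a hop. Hence

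$$
Z(v,t)\le(n+1)Z_0+\sum_wt_{vw}\int_0^\beta g_v(s-t)Z(w,s)\,ds,
$$

where $t_{vw}\in\{0,T,J\}$ is the hopping amplitude. Take suprema separately over sites and over dots. This gives $Z(v,t)\le CZ_0$, uniformly in $\beta$ and the insertion times, provided that

$$
\chi\,\big(2dJ+z^2T^2/|\Delta|\big)<1.\tag{5}
$$

Place the two insertions at the ends of the time interval, in either order, and let $\beta\to\infty$. Neither neighboring sector then has lower energy than the sector of $\Omega$. By Eq. (3), every point of the open region (5) is a Mott point.

### B. An expansion that is uniform in the filling

In this subsection constants depend only on $S$ and $\delta$. We consider the plateau with $n$ bosons per site and occupied dots, so that $N=(n+1)L^d$. We write it as

$$
n-\tfrac12-\lambda_-(n)\le\mu\le n-\tfrac12+\lambda_+(n).\tag{6}
$$

By Eq. (3), $\lambda_\pm$ are the energies needed to add and to remove a particle at $\mu=n-\frac12$.

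Put $h_x=m_x-n$ and $\Delta_n=n-\frac12+\delta$, and let $\Pi_b$ project on the empty dot. In the monomial basis the Hamiltonian is, up to a constant, $H_0-\sum V_{xb}$ with

$$
H_0=\tfrac12\sum_xh_x^2+\Delta_n\sum_b\Pi_b,\qquad V_{xb}=T\big[R_x\sigma_b^-+R_x^{-1}(n+h_x)\sigma_b^+\big].\tag{7}
$$

Let $n_*$ be the least positive integer exceeding $1-\delta$. We study Eq. (7) for all $h_x\in\mathbb Z$, for complex $T$, and for complex $n$ with $\operatorname{Re}n\ge n_*$. For integer $n$, the states with $h_x\ge-n$ span an invariant subspace, which is the physical space.

For a configuration $q=(h,\Pi)$, put $w(q)=\frac12\sum h_x^2+|\Delta_n|\sum\Pi_b$. Let $w_{xb}(q)$ be the part of $w(q)$ on the bond $xb$. Then

$$
|H_0(q)|\ge\frac{w(q)}{\sqrt2},\qquad \|V_{xb}q\|_1\le C|T|(1+w_{xb}(q)),\qquad\sum_{xb\ \mathrm{meeting}\ \operatorname{supp}q}(1+w_{xb}(q))\le Cw(q).\tag{8}
$$

The middle bound is uniform in $n$ because the factor $n$ acts only on an empty dot, whose weight is $|\Delta_n|\ge c|n|$.

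**The ground state.** Let $\Omega$ be the zero configuration, and put $\hat q=\prod_{v\in\operatorname{supp}q}|q_v\rangle\langle0|_v$. These operators commute, and a product with overlapping supports vanishes. We seek an eigenvector $e^{\hat s}\Omega$ with $s=\sum_{q\ne0}s_q\,q$, and use the norm

$$
\|s\|=\max_v\sum_{q:\,q_v\ne0}w(q)|s_q|.
$$

With $P^\perp$ removing the component along $\Omega$, the eigenvalue equation is

$$
s=H_0^{-1}P^\perp\sum_{x\sim b}\tilde V_{xb}\Omega,\qquad\tilde V_{xb}=e^{-\hat s}V_{xb}e^{\hat s}.\tag{9}
$$

Only configurations that meet the bond contribute to $\tilde V_{xb}$, at most two on each side. A term of $\tilde V_{xb}\Omega$ containing $q_1,\dots,q_p$ has $\ell^1$ norm at most $C|T|\prod_i(1+w_{xb}(q_i))|s_{q_i}|$. Its support lies in the union of the bond and the supports of the $q_i$.

Fix a vertex in that support. If it belongs to the bond, there are $z$ choices of bond. If it belongs to $q_i$, we sum over bonds using the last bound in Eq. (8). In both cases each remaining configuration sums to at most $C\|s\|$.

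The right side of Eq. (9) is therefore a polynomial of degree at most four in $s$, with multilinear coefficients of norm at most $C|T|$. For small $|T|$ it is a contraction of the unit ball. Its fixed point is analytic in $(T,n)$ and translation invariant, and it conserves particle number. Call the resulting eigenvalue $E_*$.

**The excitations.** Commuting $\hat q$ through the transformed Hamiltonian gives

$$
e^{-\hat s}(H-E_*)e^{\hat s}\,q=H_0q-\sum_{x\sim b}[\tilde V_{xb},\hat q]\,\Omega .
$$

Only bonds that meet $q$ contribute. By Eq. (8), the last sum has $\ell^1$ norm at most $C|T|w(q)$.

Restrict to translation-invariant vectors with one particle added, or with one removed. There $H_0$ has the simple eigenvalue $\frac12$. All its other eigenvalues have real part at least $\frac12+\gamma_0$, where $\gamma_0=\min(1,n_*-1+\delta)$. On the circle $|\zeta-\frac12|=\gamma_0/2$ we have $|H_0(q)-\zeta|\ge cw(q)$.

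The Neumann series for the resolvent thus converges on this circle for $|T|\le T_1$, with $T_1$ independent of $L$ and $n$. The circle encloses a single analytic eigenvalue, which is even in $T$. Cauchy's estimate gives

$$
\lambda_\pm(n)=\tfrac12+\sum_{k=2,4,\dots}c_k^\pm(n)T^k,\qquad|c_k^\pm(n)|\le T_1^{-k}\quad(\operatorname{Re}n\ge n_*).\tag{10}
$$

For integer $n$ this is the physical quantity in Eq. (6). The lowest physical eigenvalue of each sector is simple for $T>0$. At $T=0$ it is simple among translation-invariant vectors. It is therefore real analytic on $[0,T_1]$, and the Taylor coefficients agree.

**Dependence on the filling.** Each $c_k^\pm$ is a difference of Rayleigh–Schrödinger coefficients. It is a finite sum of polynomials in $n$, each divided by fewer than $k$ energy denominators. The denominators that depend on $n$ have the form $a+j\Delta_n$, with $1\le j\le k$ and $2a\in\{-1,0,\dots,(k+1)^2\}$.

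Hence $F(\xi)=c_k^\pm(n_*+\xi)$ is rational, with at most $Ck^4$ poles $-p_i$ counted with multiplicity. They satisfy $0<p_i\le Ck^2$, so that $P:=1+\sum p_i\le Ck^6$.

We now use an argument of Bernstein–Walsh type. By Eq. (10), $F$ is bounded at infinity. The function $F(\xi)\prod_i(\xi+p_i)/(\xi-p_i)$ is bounded and analytic in the left half-plane. Its modulus is at most $T_1^{-k}$ on the imaginary axis, and hence throughout that half-plane. Together with Eq. (10), this gives

$$
|F(\xi)|\le T_1^{-k}\prod_i\frac{1+p_i/|\xi|}{1-p_i/|\xi|}\le e^2T_1^{-k}\qquad(|\xi|\ge2P).
$$

Cauchy's estimate in the variable $1/\xi$ yields $|F(\xi+1)-F(\xi)|\le CPT_1^{-k}/\xi^2$ for $\xi\ge4P$. For $0\le\xi\le4P$ we use the bound $2T_1^{-k}$. Altogether,

$$
|c_k^\pm(n+1)-c_k^\pm(n)|\le Ck^{12}T_1^{-k}\,n^{-2}\qquad(n\ge n_*).\tag{11}
$$

**Second order.** A bond with $m$ bosons and a full dot shifts the energy by $-T^2r_m$, where

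$$
r_m=\frac{m+1}{m+\delta}=1+\frac{1-\delta}{m+\delta}.
$$

An extra particle can hop along $z(z-1)$ routes, each with amplitude $-T^2r_n$. For a hole the amplitude is $-T^2r_{n-1}$. Adding the diagonal shifts gives

$$
c_2^+=-z\,[r_{n+1}+(z-2)r_n],\qquad c_2^-=-z\,[zr_{n-1}-r_n].\tag{12}
$$

**Fourth order at $\delta=1$.** Here Eq. (12) does not depend on $n$. Set $\mu=-1$, which only shifts the energy of each sector. Rescale the basis so that $a=R^{-1}$ and $a^\dagger=mR$. This is possible for noninteger $n$, which suffices to determine rational coefficients. Define

$$
\Theta_b=\sum_{x\sim b}R_x,\qquad\bar\Theta_b=\sum_{x\sim b}R_x^{-1},\qquad D_x=TR_x\sum_{b\sim x}\sigma_b^-,\qquad D=\sum_xD_x .
$$

Since $[m_x,D_x]=D_x$, we obtain the exact identity

$$
e^{-D}He^{D}=\tfrac12\sum_x\big[m_x(m_x+1)-D_x^2\big]-\sum_b\bar\Theta_b\big(T\sigma_b^++T^2\Theta_b\sigma_b^z-T^3\Theta_b^2\sigma_b^-\big).
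$$

The $\sigma^z$ term keeps the dots full, and processes built from it alone do not depend on $n$. Two other processes of order $T^4$ lead from a configuration $m$ with full dots to a degenerate one $m'$.

- The $T^3$ term empties $b$, and a site $x$ refills it. This contributes $\langle m'|R_x^{-1}\bar\Theta_b\Theta_b^2|m\rangle/(m'_x+1)$. For distinct $x,y,w$, the coefficients of $R_x$, $R_x^2R_w^{-1}$ and $R_xR_yR_w^{-1}$ in $\bar\Theta_b\Theta_b^2$ are $2z-1$, $1$ and $2$.
- The term $D_x^2$ empties two dots, which are refilled in turn, the last from a site $y$. This contributes $-1/[(2m_x+3)(m'_y+1)]$. At least one refill must come from $x$.

Put $f_m=1/[(m+1)(2m+3)]$. The diagonal contribution of a site with $m$ bosons is $z[(2z-1)/(m+1)-(z-1)f_m]$. Each of the $z(z-1)$ hopping routes has amplitude $z/(n+1\pm1)+(3z-4)/(n+1)$. Therefore

$$
c_4^\pm(n)=\mathrm{const}+z\left[\frac{z^2+z-1}{n+1\pm1}+\frac{3z^2-9z+5}{n+1}+(z-1)(f_n-f_{n\pm1})\right].
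$$

For integer $z\ge2$ we have $3z^2-9z+5\ge-1$. Also $0\le f_{n-1}-2f_n+f_{n+1}\le1/[n(n+1)]$. It follows that

$$
c_4^\pm(n)-c_4^\pm(n+1)\ge\frac{3z}{(n+2)(n+3)}\qquad(n\ge1).\tag{13}
$$

### C. Local estimates at strong coupling

From here on $\mu\ge0$, and constants depend only on $S$ unless stated otherwise. Put $\nu=\mu+\frac12$. Let $\Pi_b$ now project on the upper level of the dot, which we take to be the empty state if $\Delta\ge0$. Up to a constant,

$$
H=\tfrac12\sum_x(m_x-\nu)^2+|\Delta|\sum_b\Pi_b-\sum_{x\sim b}V_{xb}.
$$

Define a rate $\Gamma>0$, a density $\rho$ and a number $\theta$ by

$$
\Gamma(\Gamma+|\Delta|)=T^2\rho,\qquad\rho=\nu+\sqrt\Gamma,\qquad\theta=\frac{\Gamma}{\Gamma+|\Delta|}.\tag{14}
$$

The solution $\Gamma$ is unique and increases with $T$. Note that $T\sqrt{\rho\theta}=\Gamma$.

**Lemma 1.** *There is $\epsilon>0$ such that the following holds for large $\Gamma$. Form $H'$ from $H$ by doubling any set of the $V_{xb}$ and subtracting any potentials $W_x(m_x)\in[0,\epsilon^2\Gamma]$. Put*

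$$
I=\{m:\ m>\epsilon^6\rho,\ |m-\nu|\le\sqrt\Gamma/\epsilon\}.
$$

*In a nonnegative ground state $\Phi$ of $H'$,*

$$
\langle V_{xb}\rangle\le C\Gamma,\qquad\langle(m_x-\nu)^2\rangle\le C\Gamma,\qquad\langle\Pi_b\rangle\le C\theta,\qquad\langle1_{m_x\notin I}\rangle\le\tfrac14 .
$$

*Proof.* In this proof $C$ does not depend on $\epsilon$. Let $\kappa=\max\langle V_{xb}\rangle$. Replacing the state of site $x$ by the number state nearest to $\nu$ cannot lower the energy. Neither can replacing the state of dot $b$ by its lower level. Hence

$$
\langle(m_x-\nu)^2\rangle\le C(\Gamma+\kappa),\qquad(\kappa+|\Delta|)\langle\Pi_b\rangle\le C\kappa .
$$

The Cauchy–Schwarz inequality gives $\langle V_{xb}\rangle^2\le4T^2\langle m_x+1\rangle\langle\Pi_b\rangle$. So

$$
\kappa(\kappa+|\Delta|)\le CT^2\big(\nu+\sqrt{\Gamma+\kappa}\big).
$$

If $\kappa\ge\Gamma$, Eq. (14) turns this into $\kappa/\Gamma\le C\sqrt{\kappa/\Gamma}$. This proves the first three bounds.

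Let $Q$ project on $m_x\le\epsilon^6\rho$, and put $p=\|Q\Phi\|^2$. Let $E'$ be the ground energy of $H'$. Let $\mathcal E$ be the quadratic form of $H'-E'$ with all bonds at $x$ deleted. Since $Q$ commutes with this operator, the eigenvalue equation gives

$$
\mathcal E(Q\Phi)\le2\sum_{b\sim x}\langle Q\Phi,V_{xb}\Phi\rangle\le CT\sqrt{\epsilon^6\rho\,\theta}=C\epsilon^3\Gamma .
$$

Put $j=\lceil\epsilon\rho\rceil$ and $\phi=R_x^jQ\Phi$. Fix a dot $b\sim x$. Obtain $\phi'$ from $\phi$ by performing, in each configuration, the unique hop along $xb$, with coefficient one.

In both vectors the occupation $m$ of site $x$ has been replaced by some $m'$ with $m\le m'\le2\epsilon\rho$. If $\nu\ge\sqrt\Gamma$, this does not increase $\frac12(m-\nu)^2$. Otherwise it increases it by at most $m'^2/2\le8\epsilon^2\Gamma$. Including $W_x$, we get

$$
\mathcal E(\phi)\le C\epsilon^3\Gamma+9\epsilon^2\Gamma p,\qquad\mathcal E(\phi')\le C\epsilon^3\Gamma+9\epsilon^2\Gamma p+|\Delta|+C\Gamma .
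$$

The last two terms pay for flipping $b$ and for losing the energy of its other bonds.

Take the trial vector $\Xi=(\phi^2+\alpha^2\theta\phi'^2)^{1/2}$, defined pointwise, with $0<\alpha\le1$. The off-diagonal entries of $\mathcal E$ are nonpositive, so $\mathcal E(\Xi)\le\mathcal E(\phi)+\alpha^2\theta\,\mathcal E(\phi')$. Also

$$
\langle\Xi,V_{xb}\Xi\rangle\ge\alpha\sqrt\theta\,\langle\phi,V_{xb}\phi'\rangle\ge\alpha\sqrt\epsilon\,\Gamma p .
$$

Since $H'-E'\ge0$, we obtain

$$
0\le C\epsilon^3+18\epsilon^2p+C\alpha^2-\alpha\sqrt\epsilon\,p .
$$

The choice $\alpha=19\epsilon^{3/2}$ gives $p\le C\epsilon$. By Chebyshev's inequality, the other condition in $I$ fails with probability at most $C\epsilon^2$. We fix $\epsilon$ small. ∎

**World lines.** Let $\Psi\ge0$ be a ground state of $H$ with energy $E_0$. Let $K$ be large and put $\tau=K/\Gamma$. The constants below do not depend on $K$, and $\Gamma$ is taken large after $K$.

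The Dyson expansion of $\langle\Psi,e^{-2d\tau(H-E_0)}\Psi\rangle=1$ defines a probability measure on histories over $[-d\tau,d\tau]$. The configuration at time zero has law $\Psi^2$. Each flip of a dot is an emission or an absorption, and its *label* is the site involved. We split the time interval into $2d$ *windows* of length $\tau$.

If $H'$ is as in Lemma 1 and $\mathcal N$ counts the flips on the doubled bonds, then

$$
\mathbb E\Big[2^{\mathcal N}e^{\int\sum_xW_x\,dt}\Big]=\langle\Psi,e^{-2d\tau(H'-E_0)}\Psi\rangle\le e^{2d\tau\langle\Phi,(H-H')\Phi\rangle}.\tag{15}
$$

Call a site $x$ *regular* if both of the following hold, where $C_1$ is a constant chosen below.

- The dots coupled to $x$ flip at most $C_1K$ times in total.
- The initial occupation $\bar m_x$ is within distance $C_1K$ of $I$.

Let $A$ be a set of sites. Double all bonds of the dots coupled to $A$. By Eq. (15), the first condition fails on all of $A$ with probability at most $2^{-C_1K|A|/z}e^{CK|A|}$. This is at most $e^{-K|A|}$ for suitable $C_1$.

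If only the second condition fails at $x$, then $m_x\notin I$ at all times. Take $W_x=\epsilon^2\Gamma1_{m_x\notin I}$ for $x\in A$. By Eq. (15) and the bound $\frac14$ in Lemma 1, this happens on all of $A$ with probability at most $e^{-\epsilon^2K|A|}$.

Consider any history of a site that starts at a regular value $\bar m_x$ and has $f\le C_1K+2$ steps. Its weight is

$$
A_x=e^{-d\tau(\bar m_x-\nu)^2}\,\bar m_x^{f/2}\,e^{\xi_x},\qquad|\xi_x|\le\xi_0:=CK^2/\sqrt\Gamma .\tag{16}
$$

Indeed, $c\rho\le\bar m_x\le C\rho$, and the occupation changes by at most $CK$. So the potential changes by at most $CK\sqrt\Gamma$, and each matrix element by a factor $1+O(K/\rho)$.

We also need many flips on every bond. For an integer $k\ge1$, call a bond $xb$ *$k$-scarce* in a window if $x$ is regular and the bond carries fewer than $k$ emissions, or fewer than $k$ absorptions, in that window. For $r$ bonds with distinct sites and distinct dots, each with a prescribed window,

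$$
\mathbb P(\text{all are }k\text{-scarce})\le(C_2k/K)^r.\tag{17}
$$

To see this, insert two flips with label $x$ at times $s<t$, inside an interval of the window in which $b$ does not flip. By Eq. (16) the weight is multiplied by at least $cT^2\rho\,e^{-|\Delta|(t-s)}$.

On an interval of length $l$, the exponential integrates to at least $l^2/(2+|\Delta|l)$, which is convex in $l$. There are at most $C_1K+1$ intervals, so their mean length is at least $c/\Gamma$. The total insertion weight is therefore at least

$$
\frac{cT^2\rho\,\tau}{\Gamma+|\Delta|}=cK .
$$

A resulting history arises in at most $4k$ ways, because the inserted pair consists of a flip of the scarce kind and an adjacent flip of $b$. Performing the $r$ insertions together proves Eq. (17).

In particular, take $k=\lfloor K/4C_2\rfloor$. A given bond then carries at least $k$ flips in a window with probability at least $\frac12$. The expected number of such flips is $\tau\langle V_{xb}\rangle$, so

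$$
\langle\Psi,V_{xb}\Psi\rangle\ge c\Gamma .\tag{18}
$$

### D. Moving a particle over long distances

Let $d\ge3$ and let $\eta>0$ be small. Put $k=\lceil K^{3/4}\rceil$. We take $K$ large in terms of $\eta$, and then $\Gamma$ large in terms of $K$.

**Independent variables on the edges.** Consider the lattice edge $e=\{x,y\}$ with $y=x+\mathbf e_i$. The dot in cell $x$ is coupled to both ends. Among its flips with label $x$ or $y$, *mark* the emissions in $(-i\tau,-(i-1)\tau)$ and the absorptions in $((i-1)\tau,i\tau)$. No flip is marked for two edges.

Let $p_1,q_1$ count the marked emissions with labels $x,y$. Let $p_2,q_2$ count the marked absorptions in the same way.

Condition on the whole history except the labels of the marked flips, and also on $p_1-p_2$ for every edge. All remaining labelings lead to the same final configuration. Increasing $u_e:=p_1$ by one moves a particle from $y$ to $x$ at time zero.

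Call $e$ *rich* if some remaining labeling has all four counts at least $k$. Richness and regularity are determined by the conditioning.

We remove the factors $e^{\xi_x}$ with auxiliary coins, as in Ref. [15]. At each regular site whose edges are all rich, toss an independent coin that succeeds with probability $e^{-\xi_0-\xi_x}$. Call the site *good* if its coin succeeds. All other sites are *bad*. Then, for every set $A$,

$$
\mathbb P(\text{all sites of }A\text{ are bad})\le\eta^{|A|}.\tag{19}
$$

Indeed, at a bad site or at one of its neighbors, a regularity condition fails, a bond is $k$-scarce, or a coin fails. From $A$ we can therefore select at least $c|A|$ sites with the same kind of failure, no two of them coupled to a common dot. There are at most $C^{|A|}$ selections. Each selected site costs a factor at most $\max(e^{-\epsilon^2K},C_2k/K,2\xi_0)$, which we can make as small as we wish.

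Now condition further on the good set, and on the labels of all edges with a bad end. Call the total information $\mathcal F$. The history of each bad site is then fixed. At a good site, the coin cancels $e^{\xi_x}$ in Eq. (16). The variables $u_e$ on edges with two good ends are therefore **independent** given $\mathcal F$, with laws

$$
P_e(u)\propto\frac{(\bar m_x/\bar m_y)^u}{p_1!\,p_2!\,q_1!\,q_2!},\qquad\frac{P_e(u+1)}{P_e(u)}=\frac{\bar m_x}{\bar m_y}\,\frac{q_1q_2}{(p_1+1)(p_2+1)} .
$$

The sums $p_i+q_j$ do not depend on $u$ and are at least $2k$. Each count is at most $C_1K$. Put $\ell=c\sqrt K$ with $c$ small. If some $p_i\le\ell$, the displayed ratio exceeds one. If some $q_j\le\ell$, then likewise $P_e(u-1)>P_e(u)$. So all four counts exceed $\ell$ at the mode.

The logarithm of the ratio is nonnegative just before the mode. Over the next $\sqrt\ell$ steps it falls by at most $C/\ell$ per step. Hence $\max P_e\le C/\sqrt\ell$. Since $P_e$ is unimodal,

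$$
\alpha_e:=\sum_u\sqrt{P_e(u)P_e(u+1)}\ge1-\max P_e\ge e^{-\eta}.\tag{20}
$$

Extend $\Psi$ by zero to negative occupations, so that $R_x$ is unitary.

**Lemma 2.** *For all $x,y$, the total variation distance between the laws $(R_x\Psi)^2$ and $(R_y\Psi)^2$ is at most $C\sqrt\eta$.*

*Proof.* Any displacement is a sum of at most $3d$ displacements along the axes, each of length at most $L/5$. By the triangle inequality it suffices to treat $x=0$ and $y=r\mathbf e_1$ with $r\le L/5$.

*Random routes.* We use a hierarchical velocity of the kind introduced by Häggström and Mossel [11]. Let $\mathbf v_{j,i}$ be independent and uniform in $[-1,1]^2$, and put

$$
X(t)=\tfrac17\sum_{s=0}^{t-1}\sum_{j\ge0}2^{-j/4}\,\mathbf v_{j,\lfloor s/2^j\rfloor}.
$$

Distances in this proof are $\ell^\infty$ distances. The increments of $X$ have size at most one. Join the points $(t,\lfloor X(\min(t,r-t))\rfloor,0,\dots,0)$, for $0\le t\le r$, by at most three lattice steps each. This gives a route $\gamma$ from $x$ to $y$. For an independent copy $\gamma'$,

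$$
\sum_{v\in\gamma}e^{-\operatorname{dist}(v,\gamma')}\le C\mathcal O,\qquad\mathcal O=\sum_{t\ge0}e^{-|X(t)-X'(t)|/2}.
$$

Condition on $X'$ and on all velocities that enter $X(t)$. The interval $[t,t+s)$ contains a dyadic block of length at least $s/4$, whose velocity has not been revealed. The conditional density of $X(t+s)$ is therefore at most $Cs^{-3/2}$.

So the part of $\mathcal O$ from time $t$ on has conditional mean at most a constant $C_3$. Ordering the times gives $\mathbb E\,\mathcal O^p\le p!\,C_3^p$. Thus $\mathcal O$ has a finite exponential moment.

*Detours.* Embed the cube of side $L-1$ around $x$ in $\mathbb Z^d$, and declare all sites outside it good. An *$i$-cluster* is a component of the bad set when sites within distance $i$ are joined.

Let $\mathcal G$ be the event that no 1-cluster contains or encloses $x$ or $y$, and none has diameter above $L/10$. At most $C^s$ connected sets of size $s$ contain a given site. So Eq. (19) gives $\mathbb P(\mathcal G^c)\le C\eta$.

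We use Kesten's boundary lemma [16]. Take the sites at distance one from a finite 1-cluster that can be reached from infinity by a lattice path avoiding it. The lemma states that they form a nearest-neighbor connected set.

On $\mathcal G$, follow $\gamma$. Whenever it meets a 1-cluster, go along this boundary to the point just after its last visit to that cluster. Erasing loops gives a simple path $\tilde\gamma$ of good sites from $x$ to $y$, inside the cube.

Two such paths $\tilde\gamma,\tilde\gamma'$ share at most

$$
Y=|\gamma\cap\gamma'|+3^d\sum_{\mathcal C}|\mathcal C|
$$

sites. The sum is over the 2-clusters within distance one of both routes. A cluster of this kind next to $v\in\gamma$ has at least $\operatorname{dist}(v,\gamma')/2$ sites.

Fix the routes and take $2\eta\,3^d\le1$. Summing Eq. (19) over all possible families of such clusters gives

$$
\mathbb E\,e^{2\eta Y}\le\exp\Big(2\eta|\gamma\cap\gamma'|+\sum_{\text{possible }\mathcal C}(e\eta)^{|\mathcal C|}\Big)\le e^{C\eta\mathcal O}.
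$$

Averaging also over the routes, we get

$$
\mathbb E\,e^{2\eta Y}\le1+C\eta .\tag{21}
$$

*Second moment.* Fix $\mathcal F$ in $\mathcal G$, and let $P=\prod_eP_e$. Regard $\tilde\gamma$ as a vector with entries $0,\pm1$, signed so that $u\mapsto u+\tilde\gamma$ moves one particle from $y$ to $x$. Define the probability laws

$$
Q^\pm_\gamma(u)=\frac{\sqrt{P(u)P(u\pm\tilde\gamma)}}{\prod_{e\in\tilde\gamma}\alpha_e},
$$

and let $Q^\pm$ be their averages over $\gamma$. We have $Q_\gamma^-(u+\tilde\gamma)=Q_\gamma^+(u)$. So the time-zero laws under $Q^+$ and $Q^-$ differ exactly by moving a particle from $y$ to $x$.

The sum $\sum_uQ_\gamma^\pm Q_{\gamma'}^\pm/P$ factorizes over edges. An edge in at most one of the paths contributes one. An edge in both contributes at most $\alpha_e^{-2}\le e^{2\eta}$, by Eq. (20). Therefore

$$
\Big(\sum_u|Q^\pm-P|\Big)^2\le\sum_u\frac{(Q^\pm)^2}{P}-1\le\mathbb E_{\gamma,\gamma'}\,e^{2\eta Y}-1 .
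$$

The square root of the right side thus bounds the total variation distance between the conditional time-zero law and its shift. Average over $\mathcal F$, use Eq. (21), and add $\mathbb P(\mathcal G^c)$. ∎

## III. Results

### A. The lobe hierarchy for different detuning $\delta$

The condition $n\ge1-\delta$ below says that the $n$th lobe lies above the degeneracy line $\mu+\delta=0$. For $\delta\ge0$ it holds for every $n\ge1$.

**Theorem 1.** *Let $d\ge1$, $J=0$ and $\delta\in\mathbb R$. There are $T_0,c>0$, depending only on $S$ and $\delta$, with the following property. For $0<T\le T_0$ and every integer $n\ge\max(1,1-\delta)$, both edges of the plateau (6) satisfy*

$$
\lambda_\pm(n+1)-\lambda_\pm(n)\ \begin{cases}\ \ge cT^2/n^2,&\delta<1,\\ \ \le-cT^4/n^2,&\delta=1,\\ \ \le-cT^2/n^2,&\delta>1.\end{cases}
$$

*Proof.* First let $n\ge n_*$, and put $d_m=1/[(m+\delta)(m+1+\delta)]$. By Eq. (12),

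$$
\begin{aligned}
c_2^+(n+1)-c_2^+(n)&=z(1-\delta)\,[d_{n+1}+(z-2)d_n],\\
c_2^-(n+1)-c_2^-(n)&=z(1-\delta)\,[zd_{n-1}-d_n].
\end{aligned}
$$

Both brackets are at least $c/n^2$. By Eq. (11), all higher orders together contribute at most $CT^4/n^2$. This settles $\delta\ne1$. For $\delta=1$, Eq. (13) gives the leading term, and the remainder is at most $CT^6/n^2$.

There remains the case $n=1-\delta$. We run the construction of Sec. II B at this single value of $n$, in the physical subspace. The particle sector is treated as before, so the same comparison applies to $\lambda_+$.

In the hole sector, the eigenvalue $\frac12$ of $H_0$ is now double, because the hole may sit on a site or on a dot. It is separated by a gap of one from the rest of the spectrum. The first-order $2\times2$ matrix has eigenvalues $\pm z\sqrt n\,T$. The resolvent bounds make the remainder $O(T^2)$ uniformly in $L$. Hence $\lambda_-(n)\le\frac12-z\sqrt n\,T+CT^2$, while $\lambda_-(n+1)\ge\frac12-CT^2$. ∎

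Once centered, the plateaus are therefore strictly nested, for infinitely many fillings at a single value of $T$. For $n\ge n_*$ their widths are

$$
1-zT^2\big[zr_{n-1}+(z-3)r_n+r_{n+1}\big]+O(T^4),
$$

uniformly in $n$ and $L$. Mean-field theory gives $1-z^2T^2(r_{n-1}+r_n)$ at this order. It locates the reversal correctly as $T\to0$, but the equality of the lobes at $\delta=U$ is an artifact of the approximation.

### B. Condensation and pseudospin order

**Theorem 2.** *Let $d\ge3$ and $J=0$. There are $\Gamma_0,c,C>0$, depending only on $S$, with the following property. Suppose that $\mu\ge0$, $\delta\in\mathbb R$ and*

$$
T\ge\Gamma_0\sqrt{\frac{1+|\mu+\delta|}{1+\mu}} .\tag{22}
$$

*Then every ground state satisfies, with $\rho$ and $\theta$ from Eq. (14),*

$$
c\rho\le\langle a_x^\dagger a_y\rangle\le C\rho\quad\text{for all }x,y,\qquad c\theta-L^{-d}\le s_\perp^2\le C\theta+L^{-d}.
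$$

*In particular $c\rho\le\varphi^2\le C\rho$, and $(\mu,T)$ is not a Mott point.*

*Proof.* For $\Gamma_0\ge1$, Eq. (22) implies $\Gamma\ge\Gamma_0$. The observables conserve $N$, so it suffices to treat a nonnegative ground state $\Psi$ in one sector. The upper bounds follow from Lemma 1. For the dots we also use that $\|\sum\sigma_b^+\Psi\|^2$ and $\|\sum\sigma_b^-\Psi\|^2$ differ by at most $L^d$.

In $\langle a_x^\dagger a_y\rangle$, keep only the configurations with $m_x,m_y\in I$. These have probability at least $\frac12$. Bound the product of the two amplitudes below by the smaller of their squares. Lemma 2 then gives

$$
\langle a_x^\dagger a_y\rangle\ge\epsilon^6\rho\,\big(\tfrac12-C\sqrt\eta\big).
$$

For the dots, suppose first that $\Delta\ge0$, so that $\|\sigma_b^+\Psi\|^2\le C\theta$. For $x\sim b$, Eq. (18) and the Cauchy–Schwarz inequality give

$$
c\rho\theta\le\langle\sigma_b^+\Psi,\sqrt{m_x}R_x\Psi\rangle^2\le\langle\sigma_b^+\Psi,R_x\Psi\rangle\,\langle\sigma_b^+\Psi,m_xR_x\Psi\rangle .
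$$

The last factor is at most $C\rho\sqrt\theta$. Thus $\langle\sigma_b^+\Psi,R_x\Psi\rangle\ge c\sqrt\theta$.

By Lemma 2, $\|R_x\Psi-R_0\Psi\|\le C\eta^{1/4}$. For small $\eta$, every $\sigma_b^+\Psi$ therefore has overlap at least $c\sqrt\theta$ with the same unit vector $R_0\Psi$. Summing over $b$ proves the lower bound. For $\Delta<0$, use $\sigma_b^-$, $R_x^{-1}$ and $m_x+1$ instead.

We fix $\eta$, then $K$, and then $\Gamma_0$. ∎

The dots thus order although they do not interact directly. Their squared transverse moment is of order one when $|\mu+\delta|\le\Gamma$. Farther from the degeneracy line it is of order $\Gamma/|\mu+\delta|$.

### C. Direct hopping and the heights of the lobes

For $J=0$, define the *height* $T_n$ as the supremum of $T$ over all Mott points with $n-1<\mu<n$. Let $T_n^{\rm MF}$ be the maximum over this interval of the boundary found in Ref. [4],

$$
T^{\rm MF}(\mu)=\frac1z\sqrt{\frac{|\mu+\delta|\,(n-\mu)(\mu-n+1)}{\mu+1}} .
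$$

**Theorem 3.** *(a) For $d\ge1$ and $J\ge0$, every point of the mean-field region (5) is a Mott point.*

*(b) For $d\ge3$, $J=0$, all $n\ge1$ and all $\delta\in\mathbb R$,*

$$
\frac1{8z}\sqrt{\frac{1+|n+\delta|}{n}}\ \le\ T_n^{\rm MF}\ \le\ T_n\ \le\ \sqrt2\,\Gamma_0\sqrt{\frac{1+|n+\delta|}{n}} .
$$

*Proof.* Part (a) was shown in Sec. II A. At $J=0$, Eq. (5) reads $T<T^{\rm MF}(\mu)$, which gives the middle inequality.

For the first inequality, choose whichever of $\mu=n-\frac14$ and $\mu=n-\frac34$ is farther from $-\delta$. Then $|\mu+\delta|\ge(1+|n+\delta|)/6$, $(n-\mu)(\mu-n+1)=\frac3{16}$ and $\mu+1\le2n$.

The last inequality follows from Theorem 2. ∎

By part (a), direct hopping cannot destroy a lobe earlier than mean-field theory predicts. By part (b), at fixed detuning the heights stay bounded away from zero and infinity as $n\to\infty$.

The reversal in height can also be made arbitrarily strong. Take $\delta=-n_0$ with $n_0$ a large integer. The first lobe above the degeneracy line then has height of order $n_0^{-1/2}$, while every lobe with $n\ge2n_0$ has height of order one.

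## IV. Conclusions

We have shown that the detuning controls the order of the Mott lobes in the exact model. At small coupling and $\delta\ge0$, the hierarchy is reversed for $\delta<U$ and has its usual direction for $\delta\ge U$, in every dimension. For $d\ge3$ the Mott phase gives way to a phase in which bosons and dots are both ordered. The mean-field lobe heights are then correct up to a factor that depends only on the lattice.

Several questions remain. The strict ordering concerns plateaus at small $T$. The heights are known only up to a constant that we have not evaluated, so we do not prove that the tips of consecutive lobes are ordered. Our proof of long-range order assumes $d\ge3$, $\mu\ge0$ and $J=0$. The ordered phase of the planar array would need a different argument, because our routes use two transverse directions.
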